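\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\O}{\mathfrak{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\pto}{\underset{p}{\longrightarrow}}
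\newcommand{\evt}{\rightsquigarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\End}{End}

\title{$p$-Adic asymptotics of subgroup growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subgroup growth, pro-$p$ groups, Lie algebras, zeta functions, poles, congruences}
\subjclass[2020]{20E07, 20E18, 11M41, 22E20, 17B05}

\begin{document}

\begin{abstract}
We prove that, for every finitely generated group and every prime $p$, the number of subgroups of index $p^i$ converges $p$-adically as $i\to\infty$, and we give a formula for the limit. It is a weighted count of the closed subgroups of the profinite completion that have index $p^\infty$, finitely many conjugates and finite $p$-abelianization. The same formula holds for the subalgebras of any $p$-adic Lie algebra. This determines the behaviour at $s=0$ of the zeta functions of all compact $p$-adic analytic groups and all $p$-adic Lie algebras. The residue predicted by Rossmann in the nilpotent case occurs for all soluble and all simple Lie algebras, and the formula supplies the correction terms in general. A just infinite pro-$p$ group is $p$-adic analytic if and only if its limit is rational.
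\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Zeta functions of groups and Lie algebras}

Write $a_n(G)$ for the number of subgroups of index $n$ in a group $G$. If $G$ is profinite, we count open subgroups, and we call $G$ \emph{small} if all these numbers are finite. The profinite completion of a finitely generated group is small and has the same numbers $a_n$, so nothing is lost by working with small profinite groups. Following Grunewald, Segal and Smith \cite{GSS}, one attaches to $G$ and a prime $p$ the local zeta function
$$\zeta_{G,p}(t)=\sum_{i\ge 0}a_{p^i}(G)\,t^i,\qquad t=p^{-s}.$$

There is a linear counterpart. Let $\O$ be the ring of integers of a finite extension $\K$ of $\Q_p$, with uniformizer $\pi$ and residue field $\F_q$. By a Lie algebra $L$ over $\O$ we mean one that is free of finite rank $n\ge1$ as an $\O$-module. We write $a_{q^i}(L)$ for the number of its $\O$-subalgebras of index $q^i$, and put $\zeta_L(t)=\sum_i a_{q^i}(L)t^i$, where now $t=q^{-s}$.

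The theory of subgroup growth \cite{LS} is mainly concerned with the size of these coefficients as real numbers. Reunbrouck \cite{Re} proposed to study their asymptotics as $p$-adic numbers, which govern the smallest poles of the zeta function. He and Petschick \cite{Re,PR} found the $p$-adic limit for nilpotent algebras. In this paper we show that the limit exists for all small profinite groups and all Lie algebras, and we compute it.

\subsection*{Notation}

Subgroups of profinite groups are closed and homomorphisms are continuous. Indices of subgroups are supernatural numbers. We write $\Nor_G(N)$ for the normalizer, $\Phi(N)$ for the Frattini subgroup, $d(N)$ for the minimal number of topological generators, and $N^{\ab}$ for the largest abelian \emph{pro-$p$} quotient of $N$. If a profinite group $W$ is $p$-adic analytic, then $\dim W$ is its dimension; otherwise we set $\dim W=\infty$. For a Lie algebra $N$ we put $N^{\ab}=N/[N,N]$, and $\g$ always stands for $L\otimes_\O\K$.

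Convergence in $\Z_p$ is denoted by $\pto$. We use the abbreviations
$$(t;q)_d=\prod_{j=0}^{d-1}(1-q^jt),\qquad \binom{\infty}{d}_q=\prod_{j=1}^{d}\frac1{1-q^j}\in\Z_p^\times .$$
In the second we allow $d=\infty$. Thus $\binom\infty\infty_p=1+p+2p^2+3p^3+5p^4+\cdots$ is the generating series of partitions, evaluated at $p$.

\subsection*{Setup of the paper}

The limits will be sums over the following objects.

\begin{definition}\label{def:rigid}
A subgroup $N$ of a profinite group $G$ is \emph{rigid} if
\begin{itemize}
\item[a)] $|G:N|=mp^\infty$ for some integer $m$ prime to $p$,
\item[b)] $\Nor_G(N)$ is open in $G$, and
\item[c)] $N^{\ab}$ is finite.
\end{itemize}
We then put $\delta(N)=\dim\Nor_G(N)/N\in\{1,2,\dots,\infty\}$ and define the \emph{weight} of $N$ as
$$w(N)=|N^{\ab}|^{\delta(N)}\binom{\infty}{\delta(N)-1}_p\in\Z_p .$$
For $\delta(N)=\infty$ the first factor is read as a $p$-adic limit: it is $1$ if $N^{\ab}$ is trivial and $0$ otherwise.

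A subalgebra $N$ of a Lie algebra $L$ is \emph{rigid} if $\K N$ is a proper ideal of $\g$ which is perfect, that is, equal to its own derived algebra. The zero ideal is allowed. We then put $\delta(N)=\dim\g/\K N$ and $w(N)=|N^{\ab}|^{\delta(N)}\binom{\infty}{\delta(N)-1}_q$.
\end{definition}

There may be infinitely many rigid subgroups, and their weights need not tend to $0$. We therefore sum them one conjugacy class at a time. In general, suppose that a group $T$ acts on a set $X$ with finite orbits and that $w\colon X\to\Z_p$ is invariant. We say that $w$ is \emph{summable along $T$} if, for every $k$, all but finitely many of the orbit sums of $w$ are divisible by $p^k$. In that case $\sum_{x\in X}w(x)$ denotes the sum of the orbit sums. Neither summability nor the value of the sum changes if $T$ is replaced by a subgroup $T'$ of finite index. Indeed, if a $T'$-orbit $O'$ lies in the $T$-orbit $O$, then $|O|$ divides $|T:T'|\,|O'|$.

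\subsection*{Rationality and poles}

The series $\zeta_{G,p}(t)$ is a rational function when $G$ is a compact $p$-adic analytic group, by a theorem of du Sautoy \cite{dS}. So is $\zeta_L(t)$, and its denominator divides a product of factors $1-q^at^b$ with integers $a\ge0$, $b\geq1$; see \cite{GSS} and the introduction of \cite{Re}. We use these facts only to translate statements about coefficients into statements about poles.

Let $f=\sum a_it^i\in\Z[[t]]$ be rational, and suppose that $a_i\pto\lambda$. Then $(1-t)f$ converges on the closed unit disc of $\overline{\Q}_p$. It therefore has no pole at any root of unity, and its value at $t=1$ is $\lambda$. As in \cite{Re}, we call this value the \emph{residue} of $f$ at $t=1$. In the same way, if $a_i\equiv a_{i-1}\bmod q^{i-C}$ for a constant $C$ and all large $i$, then $(1-t)f$ has no pole at a root of $1-q^at^b$ with $a/b<1$.

\begin{example}\label{ex:sl2}
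The abelian Lie algebra has $\zeta_{\O^n}(t)=1/(t;q)_n$, so that $a_{q^i}(\O^n)\pto\binom{\infty}{n-1}_q$. For odd $p$ one has (see \cite{KV})
$$\zeta_{\mathfrak{sl}_2(\Z_p)}(t)=\frac{1-pt^3}{(1-t)(1-pt)(1-pt^2)(1-p^2t^2)} .$$
The residue is $\binom\infty2_p$, just as for $\Z_p^3$. The residue for $\mathfrak{gl}_2(\Z_p)$, on the other hand, is \emph{twice} that for $\Z_p^4$. We derive this in Example~\ref{ex:gl2}.
\end{example}

\subsection*{$p$-Asymptotics}

Our starting point is the following prediction, which we state for subalgebras only.

\begin{conjecture}[Rossmann \cite{Ro15}, Conjecture IV]\label{conj}
If $A$ is a nilpotent $\O$-algebra of rank $n$, then $\zeta_A(t)$ has a simple pole at $t=1$, and the residue is $\binom\infty{n-1}_q$.
\end{conjecture}

Reunbrouck \cite{Re} proved this for graded algebras. Petschick and Reunbrouck \cite{PR} have since proved it for all nilpotent algebras. They also bound the real parts of the remaining poles away from $0$, with stronger bounds for certain nilpotent algebras and for soluble Lie algebras. Example~\ref{ex:sl2} shows that the conjectured residue can persist far from the nilpotent case, but that it does not always do so.

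For groups, congruences modulo $p$ and $p^2$ go back to Frobenius, Kulakoff and Hall \cite{Ha34}. Much is known about particular families of groups, such as free products of finite groups; see for instance \cite{CM,MSP}. The closest general result we know of is due to Gordon and Rodriguez-Villegas \cite[\S5]{GRV}: if a finitely generated group $\Gamma$ has \emph{infinite abelianization}, then
\begin{equation}\label{eq:GRV}
a_{p^{i+1}}(\Gamma)\equiv a_{p^i}(\Gamma)\bmod p^{i+1}\qquad\text{for all } i\geq 0 .
\end{equation}
This implies that a limit exists for such groups, but does not identify it. It says nothing about groups like $\mathrm{SL}_3(\Z)$, open subgroups of $\mathrm{SL}_d(\Z_p)$, or torsion groups. Our main theorem needs no hypothesis on the structure of the group.

\begin{thmx}\label{thm:groups}
Let $G$ be a small profinite group, for instance the profinite completion of a finitely generated group. Let $p$ be a prime and $m$ a positive integer prime to $p$. Then
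$$a_{mp^i}(G)\ \pto\ \sum_{N}|N^{\ab}|^{\delta(N)}\binom{\infty}{\delta(N)-1}_p\qquad\text{as } i\to\infty ,$$
where $N$ runs over the rigid subgroups of index $mp^\infty$ in $G$. The right-hand side is summable along $G$.
\end{thmx}

In an infinite pro-$p$ group the trivial subgroup is rigid, and contributes the abelian residue $\binom\infty{\dim G-1}_p$. All other terms are divisible by $p$, and often there are none.

\begin{thmx}\label{thm:conseq}
If $G$ is a compact $p$-adic analytic group, then $\zeta_{G,p}(t)$ has at most a simple pole at $t=1$ and no pole at any other root of unity. Now let $G$ be an infinite finitely generated pro-$p$ group, and put $\lambda(G)=\lim_i a_{p^i}(G)\in\Z_p$.
\begin{itemize}
\item[a)] If $G$ is analytic, then $\zeta_{G,p}(t)$ does have a pole at $t=1$, with residue $\lambda(G)$.
\item[b)] We have $\lambda(G)=\binom{\infty}{\dim G-1}_p$ if $G$ is poly-$\Z_p$. The same holds if $G$ is analytic with simple Lie algebra and has no non-trivial finite normal subgroup.
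\item[c)] We have $\lambda(G)=\binom\infty\infty_p$ if $G$ has no infinite $p$-adic analytic quotient.
\item[d)] If $G$ is just infinite, then $G$ is $p$-adic analytic if and only if $\lambda(G)\in\Q$.
\end{itemize}
\end{thmx}

Part c) applies to every non-analytic just infinite pro-$p$ group, for example to the Nottingham group and to the pro-$2$ completion of the first Grigorchuk group. For Lie algebras we obtain the same formula.

\begin{thmx}\label{thm:lie}
Let $L$ be any Lie algebra of rank $n$ over $\O$. Then
$$a_{q^i}(L)\ \pto\ \sum_{\h}\binom{\infty}{n-\dim\h-1}_q\ \sum_{j\ge0}\ \Bigl(\sum_{N}|N^{\ab}|^{\,n-\dim\h}\Bigr)\qquad\text{as } i\to\infty,$$
where $\h$ runs over the proper perfect ideals of $\g$, and $N$ over the subalgebras of index $q^j$ in $L\cap\h$. Hence $\zeta_L(t)$ has at most a simple pole at $t=1$, with this residue, and no other pole on the unit circle. If $\g$ is soluble or simple, then the residue is $\binom\infty{n-1}_q$.
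\end{thmx}

So, among Lie algebras, what matters in Conjecture~\ref{conj} is the absence of proper non-zero perfect ideals, rather than nilpotency. Finally, unless $\g$ itself is perfect, we locate all poles in the half-plane $\mathrm{Re}(s)<1$.

\begin{thmx}\label{thm:strip}
Suppose that $\g\neq[\g,\g]$. There is a constant $C$, depending only on $n$ and $\O$, such that $a_{q^i}(L)\equiv a_{q^{i-1}}(L)\bmod q^{i-C}$ for all $i>C$. Hence $t=1$ is the only possible pole of $\zeta_L(t)$ with $\mathrm{Re}(s)<1$.
\end{thmx}

\begin{remark}
By Example~\ref{ex:sl2}, the bound $1$ in Theorem~\ref{thm:strip} is optimal and the hypothesis cannot be dropped. For nilpotent and soluble Lie algebras, Theorems~\ref{thm:lie} and~\ref{thm:strip} overlap with \cite{Re,PR}. Our arguments use inner automorphisms, so they do not cover the non-Lie algebras treated there. Nor is there a general analogue for ideals: for odd $p$ the ideal zeta function of $\mathfrak{sl}_2(\Z_p)$ is $1/(1-t^3)$, and its coefficients diverge.
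\end{remark}

The proof of Theorem~\ref{thm:groups} localizes the count on the compact space of all closed subgroups. Modulo $p^k$, the contribution of a small neighbourhood of $N$ can be discarded if $N$ has many conjugates or a large abelianization. Near each of the remaining points the count can be carried out exactly. Section~\ref{sec:prop} does this for pro-$p$ groups, Section~\ref{sec:profinite} deduces the general case, and Section~\ref{sec:lie} treats Lie algebras.

Several ingredients are classical. Lemma~\ref{lem:hall} is a form of Hall's enumeration principle \cite{Ha34}, which Ilani \cite{Il} applied to pro-$p$ groups. Lemma~\ref{lem:negl}\,b) is a divisibility statement of Frobenius type, proved by Brauer's method \cite{Br}; compare \cite{BKV}. Lemma~\ref{lem:small} adapts an idea of Lubotzky and Mann \cite{LM}. The proof of Theorem~\ref{thm:strip} is a Lie version of the argument behind \eqref{eq:GRV}. The general strategy of obtaining $p$-adic limits from long orbits is also that of \cite{Re}.

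\section{Pro-$p$ groups}\label{sec:prop}

In this section $G$ is a finitely generated pro-$p$ group, and $k\geq2$ is a fixed integer. All congruences are modulo $p^k$. For $f\in\Z_p[[t]]$ and $c\in\Z_p$, we write $f\evt c$ if all but finitely many coefficients of $f$ are congruent to $c$. Each series $1/(1-q^jt)$ with $j\geq1$ is congruent to a polynomial. So, for $d\geq1$ and any polynomial $g$,
\begin{equation}\label{eq:evt}
(t;q)_d\,f\equiv g\quad\Longrightarrow\quad f\evt g(1)\binom{\infty}{d-1}_q .
\end{equation}

\subsection{Cells}

Fix a base $G=G_0\geq G_1\geq\cdots$ of open normal subgroups. The set $\Sub$ of all subgroups of $G$ is the inverse limit of the finite sets of subgroups of the groups $G/G_r$, so it is a compact space. The \emph{cell of level $r$} through $N\in\Sub$ is
$$B_r(N)=\{H\in\Sub : HG_r=NG_r\}.$$
Cells are open and closed, any two are nested or disjoint, and $G$ permutes the cells of each level. For an open subgroup $H$ put $\ell(H)=\log_p|G:H|$, and for $B\subseteq\Sub$ put
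$$Z_B(t)=\sum_{H\in B\text{ open}}t^{\ell(H)} .$$
Thus $Z_\Sub=\zeta_{G,p}$. We call a cell \emph{negligible} if $\sum_{B'}Z_{B'}\evt0$, where $B'$ runs over its distinct conjugates.

\begin{lemma}\label{lem:patch}
Let $Y_0\supseteq Y_1\supseteq\cdots$ be conjugation-invariant subsets of $\Sub$. Suppose that $Y_r$ is a union of cells of level $r$, and that all other cells of level $r$ are negligible. Put $Y=\bigcap_rY_r$, and let $w\colon Y\to\Z_p$ be conjugation-invariant. Suppose that each $N\in Y$ lies in a cell $B$ such that
\begin{equation}\label{eq:good}
Z_B\evt w(N),\qquad\text{and}\qquad w(N')=0\ \text{ for all } N'\in Y\cap B \text{ with } N'\neq N .
\end{equation}
Then $w$ has finite support, and $Z_\Sub\evt\sum_{N\in Y}w(N)$.
\end{lemma}

\begin{proof}
For each $N\in Y$, take the largest cell through $N$ that satisfies \eqref{eq:good}. The maximal members of this family are pairwise disjoint, are permuted by $G$, and cover the compact set $Y$. So there are finitely many of them, and $w$ has finite support. Their union $\Omega$ is invariant and satisfies $Z_\Omega\evt\sum_{N\in Y}w(N)$.

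For large $r$ the set $\Omega$ is a union of cells of level $r$, and by compactness it contains $Y_r$. Its complement is then a finite union of conjugacy classes of negligible cells. Hence $Z_{\Sub\setminus\Omega}\evt0$.
\end{proof}

\subsection{Negligible cells}

\begin{lemma}\label{lem:hall}
Let $U=G_r$, let $U\le K\le G$, and let $B=\{H\in\Sub:HU=K\}$. Then
$$\sum_{H\in B\text{ open}}t^{\ell(H)}(t;p)_{d(H)}=t^{\ell(K)}(t;p)_{d(K/U)} .$$
Moreover, $\sum_{H\le G\text{ open}}t^{\ell(H)}(t;p)_{d(H)}=1$.
\end{lemma}

\begin{proof}
Let $\mu$ be the M\"obius function of the poset of open subgroups. By \cite{Ha36}, we have $\mu(J,H)=(-1)^jp^{j(j-1)/2}$ if $\Phi(H)\le J\le H$ and $|H:J|=p^j$, and $\mu(J,H)=0$ if $J\not\geq\Phi(H)$. The $q$-binomial theorem gives
$$\sum_{J\le H}\mu(J,H)t^{\ell(J)}=t^{\ell(H)}(t;p)_{d(H)},\qquad \sum_{U\le J\le K}\mu(J,K)t^{\ell(J)}=t^{\ell(K)}(t;p)_{d(K/U)}.$$
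Summing the first identity over all open subgroups $H$ of an open subgroup $K'$, we get
$$\sum_{H\le K'}t^{\ell(H)}(t;p)_{d(H)}=t^{\ell(K')} .$$
For $K'=G$ this is the second claim. For $U\leq K'\le K$, sort the subgroups $H$ on the left according to $HU$. M\"obius inversion on the interval $[U,K]$ and the second identity then give the first claim.
\end{proof}

\begin{lemma}\label{lem:negl}
In the notation of Lemma~\ref{lem:hall}, the cell $B$ is negligible in each of the following cases:
\begin{itemize}
\item[a)] $d(K/U)\geq k$;
\item[b)] $K/U$ has a cyclic quotient of order $p^k$;
\item[c)] $K$ has at least $p^k$ conjugates in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugate cells have the same series $Z_B$. Case c) follows, since the number of conjugates is a power of $p$. In the other two cases we show that $Z_B\evt 0$.

a) Every $H\in B$ has $d(H)\geq k$, and $(t;p)_d\equiv(t;p)_k$ for $d\geq k$. Lemma~\ref{lem:hall} gives $Z_B\equiv t^{\ell(K)}$.

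b) We first note that if $A$ is a normal subgroup of a finite $p$-group $E$, then
\begin{equation}\label{eq:brauer}
(xa)^{|A|}=x^{|A|}\qquad\text{for all } x\in E,\ a\in A .
\end{equation}
Indeed, if $A\neq1$, choose $A_1\le A$ of order $p$ and central in $E$. By induction, $(xa)^{|A|/p}\in x^{|A|/p}A_1$, and we take $p$-th powers.

Let $\chi\colon K\to\Z/p^k\Z$ be surjective, with kernel $J\geq U$. We sort the open subgroups $H\in B$ according to $H_0=H\cap J$. Note that $H_0U=J$, that $H_0\lhd H$, and that $|J:H_0|=|K:H|$. Fix an $H_0$ that occurs, and put
$$E=\Nor_K(H_0)/H_0,\qquad Q=\Nor_J(H_0)/H_0 .$$
The members $H$ of $B$ with $H\cap J=H_0$ correspond bijectively, through $H/H_0=\langle x\rangle$, to the elements $x\in E$ with $\chi(x)=1$ and $x^{p^k}=1$. Choose $A\lhd E$ with $A\le Q$ and $|A|=\min(p^k,|Q|)$. By \eqref{eq:brauer}, these elements form a union of cosets of $A$.

Since $\Nor_K(H_0)J=K$, the group $H_0$ has $|J:\Nor_J(H_0)|$ conjugates in $K$, and each of them accounts for equally many $H$. The total for the conjugacy class is thus divisible by
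$$|J:\Nor_J(H_0)|\cdot\min(p^k,|Q|),$$
and hence by $\min(p^k,|J:H_0|)$. So the coefficient of $t^i$ in $Z_B$ is divisible by $p^k$ for $i\geq\ell(K)+k$.
\end{proof}

Let $Y$ be the set of subgroups $N\le G$ such that
\begin{equation}\label{eq:Y}
d(N)<k,\qquad N^{\ab}\text{ has exponent less than }p^k,\qquad N\text{ has fewer than }p^k\text{ conjugates}.
\end{equation}
Let $Y_r$ be the set of those $N$ for which the subgroup $NG_r/G_r$ of $G/G_r$ satisfies these three conditions. The sets $Y_r$ decrease, and their intersection is $Y$. By Lemma~\ref{lem:negl}, the cells of level $r$ outside $Y_r$ are negligible. Every member of $Y$ is either rigid or open, and we put $w(N)=0$ if $N$ is open. It remains to verify \eqref{eq:good}.

\subsection{The cell around a rigid subgroup}

We recall some facts from \cite[Chapters 3, 4 and 8]{DDMS}. A finitely generated pro-$p$ group $P$ with $[P,P]\le P^{p^2}$ is powerful. It is therefore $p$-adic analytic, and $\Phi(P^{p^j})=P^{p^{j+1}}$ for all $j$. If it is also torsion-free, then it is uniform, so that $d(P)=\dim P$ and $|P:P^{p^j}|=p^{j\dim P}$. An analytic pro-$p$ group has a torsion-free open subgroup. It also has finite rank, meaning that $d(\cdot)$ is bounded on its subgroups.

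\begin{lemma}\label{lem:small}
Let $W_1$ be a finitely generated pro-$p$ group and let $\rho\geq 1$. There is an open subgroup $V\le W_1$ such that $[P,P]\le P^{p^k}$ for all $P\lhd W_1$ with $P\le V$ and $d(P)\le\rho$.
\end{lemma}

\begin{proof}
If $d(P)\le\rho$, then the order of $P/P^{p^k}\gamma_3(P)$ is bounded in terms of $p$, $k$ and $\rho$. So its automorphism group has order at most some $b=b(p,k,\rho)$. Let $V$ be the intersection of the finitely many open subgroups of index at most $b$ in $W_1$. If $P\lhd W_1$, then $V$ acts trivially on this quotient. If also $P\le V$, it follows that $[P,P]\le P^{p^k}\gamma_3(P)$. So $\gamma_2=\gamma_3$ in the pro-$p$ group $P/P^{p^k}$, which is therefore abelian.
\end{proof}

\begin{lemma}\label{lem:epi}
For a finite $\O$-module $F$ and an integer $\delta\geq1$, the polynomial
$$\varepsilon_{F,\delta}(t)=\sum_{F_0\le F}|\Epi(\O^\delta,F/F_0)|\;t^{\log_q|F:F_0|}$$
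satisfies $\varepsilon_{F,\delta}(1)=|F|^\delta$.
\end{lemma}

\begin{proof}
By duality, there is a bijection $F_0\mapsto F_0^\perp$ on the set of submodules of $F$ such that $F_0^\perp\cong F/F_0$. So $\varepsilon_{F,\delta}(1)$ counts all homomorphisms $\O^\delta\to F$, sorted by their images.
\end{proof}

\begin{proposition}\label{prop:local}
Let $N\in Y$. For all large $r$, the cell $B=B_r(N)$ satisfies \eqref{eq:good}.
\end{proposition}

\begin{proof}
If $N$ is open and $G_r\le\Phi(N)$, then $B=\{N\}$ and there is nothing to prove. So let $N$ be rigid, and put
$$\delta=\delta(N),\qquad T=\Nor_G(N),\qquad M=[N,N],\qquad F=N/M,\qquad W=T/M .$$
The group $F$ is finite, of exponent less than $p^k$. Thus $\dim W=\delta$, and $\Phi(M)$ is open in $N$.

Let $T_1\lhd T$ be the intersection of the open subgroups of index less than $p^k$ in $T$, and let $W_1$ be its image in $W$. Call a subgroup of $T$ or of $W$ \emph{stable} if it is normalized by $T_1$. A subgroup that is not stable lies in a $T$-orbit of length divisible by $p^k$. So, in a $T$-invariant sum over subgroups, we may drop the unstable terms or alter them in a $T$-invariant way. Every member of $Y$ that lies in $T$ is stable.

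Let $V$ be given by Lemma~\ref{lem:small} for $W_1$, with $\rho=k$ if $\delta=\infty$, and with $\rho$ the maximum of $k$ and the rank of $W$ if $\delta<\infty$. Take $r$ so large that $U=G_r$ and $\bar U=UM/M$ satisfy
$$U\le T_1,\qquad U\cap N\le\Phi(M),\qquad \bar U\le V,$$
and that $\bar U$ is torsion-free if $\delta<\infty$. The cell $B=\{H:HU=NU\}$ is $T$-invariant, and
$$NU/M=F\times\bar U .$$
For $H\in B$, let $P(H)\le\bar U$ be the image of $H$ under the projection $NU\to\bar U$. If $H$ is stable, then so is $P(H)$. Note also that $N\le U$ only if $N\le\Phi(M)\le\Phi(N)$, that is, only if $N=1$.

\smallskip\noindent\emph{Step 1: every stable $H\in B$ contains $M$.}
As $U$ normalizes $H$, both $H$ and $N$ are normal in $HU=NU$. We have $[N,U]\le N\cap U\le\Phi(M)$, and therefore
$$M\le[N,HU]=[N,H][N,U]\le[N,H]\,\Phi(M).$$
On the other hand, $[N,H]\le[N,NU]\le M$. Hence $M=[N,H]\le H$.

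\smallskip\noindent\emph{Step 2: $w$ vanishes at the other points of $Y\cap B$.}
Let $N'\in Y\cap B$ and $P=P(N')$. By Step~1, $N'\geq M$. By \eqref{eq:Y} and Lemma~\ref{lem:small},
$$P^{p^{k-1}}\le[P,P]\le P^{p^k}=\Phi(P^{p^{k-1}}) .$$
So $P^{p^{k-1}}=1$, and $P$ is finite.

If $\delta<\infty$, then $P=1$. Thus $N'/M$ lies in $F$ and projects onto $F$, so $N'=N$. If $\delta=\infty$, then $N'/M$ is finite. The open subgroup $T_1N'/N'$ of $\Nor_G(N')/N'$ is then the quotient of an open subgroup of $W$ by a finite group, so $\delta(N')=\infty$. Hence $w(N')=0$ unless $N'$ is perfect, that is, trivial. But if $N'=1$, then $N\le U$, and so $N=1=N'$.

\smallskip\noindent\emph{Step 3: the count for $\delta=\infty$.}
Every stable open $H\in B$ has $d(H)\geq k$. Otherwise $P(H)$ would be a powerful open subgroup of $W$, by Lemma~\ref{lem:small}, and $W$ would be analytic. Lemma~\ref{lem:hall} now gives
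$$(t;p)_k\,Z_B\equiv\sum_{H\in B\text{ open}}t^{\ell(H)}(t;p)_{d(H)}=t^{\ell(NU)}(t;p)_{d(NU/U)} .$$
At $t=1$ the right-hand side equals $1$ if $N=1$, and $0$ otherwise. Since $\binom\infty{k-1}_p\equiv\binom\infty\infty_p$, it follows from \eqref{eq:evt} that $Z_B\evt w(N)$.

\smallskip\noindent\emph{Step 4: the count for $\delta<\infty$.}
By Step~1, we may restrict the sum $Z_B$ to the subgroups containing $M$. These correspond to the open subgroups of $F\times\bar U$ that project onto $F$. By Goursat's lemma, such a subgroup is given by an open subgroup $P\le\bar U$, a subgroup $F_0\le F$ and an epimorphism $P\to F/F_0$. Its index in $F\times\bar U$ is $|\bar U:P|\,|F:F_0|$. Hence
\begin{equation}\label{eq:goursat}
Z_B\equiv t^{\ell(NU)}\sum_{P\le\bar U\text{ open}}t^{\log_p|\bar U:P|}\sum_{F_0\le F}|\Epi(P,F/F_0)|\;t^{\log_p|F:F_0|}.
\end{equation}
If $P$ is stable, then $[P,P]\le P^{p^k}$ by Lemma~\ref{lem:small}, and $P$ is torsion-free. So $P$ is uniform, $d(P)=\delta$, and $P/P^{p^k}\cong(\Z/p^k\Z)^\delta$. As $p^k$ annihilates $F$, the inner sum then equals $\varepsilon_{F,\delta}(t)$, formed with $\O=\Z_p$. Altering the unstable terms, we obtain
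$$(t;p)_\delta\,Z_B\equiv t^{\ell(NU)}\varepsilon_{F,\delta}(t)\sum_{P\le\bar U\text{ open}}t^{\log_p|\bar U:P|}(t;p)_{d(P)}=t^{\ell(NU)}\varepsilon_{F,\delta}(t).$$
The last equality is Lemma~\ref{lem:hall} for the group $\bar U$. By \eqref{eq:evt} and Lemma~\ref{lem:epi}, we conclude that $Z_B\evt|F|^\delta\binom\infty{\delta-1}_p=w(N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups} for pro-$p$ groups}\label{sec:proofprop}

A small pro-$p$ group is finitely generated, and only $m=1$ needs attention. By Lemma~\ref{lem:patch} and Proposition~\ref{prop:local}, the weight has finite support on $Y$, and
$$a_{p^i}(G)\equiv\sum_{N\in Y}w(N)\bmod p^k\qquad\text{for all large } i .$$
If $N$ is rigid and not in $Y$, then $p^k$ divides either the number of conjugates of $N$ or $|N^{\ab}|$. In both cases the sum of $w$ over the conjugacy class of $N$ is divisible by $p^k$. As $k$ was arbitrary, $w$ is summable along $G$, and $a_{p^i}(G)\pto\sum_Nw(N)$.\qed

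\section{Profinite groups}\label{sec:profinite}

\subsection{Proof of Theorem~\ref{thm:groups}}

Let $G$ be small. For a subgroup $H$, let $O^p(H)$ be the smallest normal subgroup of $H$ with pro-$p$ quotient. It is characteristic in $H$, and $O^p(O^p(H))=O^p(H)$. Let $\mathcal R$ be the set of subgroups $R=O^p(R)$ that have open normalizer and whose index has prime-to-$p$ part $m$. If $H$ has index $mp^i$, or is rigid of index $mp^\infty$, then $O^p(H)\in\mathcal R$. We count these subgroups separately for each value of $O^p(H)$.

Fix $R\in\mathcal R$, and put $W=\Nor_G(R)/R$. The subgroups $H$ with $O^p(H)=R$ are the preimages of the pro-$p$ subgroups of $W$. The prime-to-$p$ part of the order of $W$ divides $m$. So the Sylow pro-$p$ subgroups $S_1,\dots,S_h$ of $W$ are open and finite in number. They are finitely generated, because $G$ is small. For $\emptyset\neq I\subseteq\{1,\dots,h\}$, put $S_I=\bigcap_{j\in I}S_j$, and let $mp^{c_I}$ be the index in $G$ of its preimage.

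Let $a_i^R$ be the number of subgroups $H$ of index $mp^i$ with $O^p(H)=R$. Every pro-$p$ subgroup of $W$ lies in some $S_j$, so by inclusion--exclusion
\begin{equation}\label{eq:incl}
a^R_i=\sum_{I\neq\emptyset}(-1)^{|I|-1}a_{p^{i-c_I}}(S_I)\qquad\text{for all large } i.
\end{equation}

Let $\mathcal N_R$ be the set of rigid subgroups $N\le G$ with $O^p(N)=R$. The rigid subgroups of $S_I$ are exactly the groups $N/R\le S_I$ with $N\in\mathcal N_R$. They have the same weights in $S_I$ as in $G$, because $N^{\ab}=(N/R)^{\ab}$ and because $\dim$ does not change on passing to an open subgroup. We apply Section~\ref{sec:proofprop} to each term of \eqref{eq:incl}, summing along the normal subgroup $S_1\cap\dots\cap S_h$ of $W$. This has finite index in $W$ and in every $S_I$. Using inclusion--exclusion once more, we find that $w$ is summable on $\mathcal N_R$ along $\Nor_G(R)$, and that
\begin{equation}\label{eq:R}
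a_i^R\ \pto\ \sum_{N\in\mathcal N_R}w(N).
\end{equation}

Finally, as $R$ runs over representatives of the conjugacy classes in $\mathcal R$,
\begin{equation}\label{eq:sumR}
a_{mp^i}(G)=\sum_R|G:\Nor_G(R)|\;a_i^R .
\end{equation}
For each $k$, only finitely many of the indices $|G:\Nor_G(R)|$ are not divisible by $p^k$. Indeed, for such an $R$ the preimage $S$ of $S_1$ has index less than $mp^k$ in $G$, and $R=O^p(S)$. We may therefore pass to the limit in \eqref{eq:sumR} term by term. The $G$-classes of rigid subgroups of index $mp^\infty$ correspond to the pairs consisting of a representative $R$ and an $\Nor_G(R)$-class in $\mathcal N_R$, and the former class is $|G:\Nor_G(R)|$ times as long as the latter. So $w$ is summable along $G$, and \eqref{eq:R} gives the theorem.\qed

\medskip
The formula also holds locally on the space of subgroups.

\begin{corollary}
Let $U$ be an open normal subgroup of a small profinite group $G$, and let $U\le K\le G$. The number of subgroups $H$ with $|G:H|=mp^i$ and $HU=K$ converges $p$-adically to $\sum w(N)$. Here $N$ runs over the rigid subgroups with $|G:N|=mp^\infty$ and $NU=K$, and the sum is taken along $U$.
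\end{corollary}

\begin{proof}
Rigidity and weights do not change when $G$ is replaced by an open subgroup containing $N$. So Theorem~\ref{thm:groups}, applied to the groups $K'$ with $U\le K'\le K$, gives the statement with the conditions $H\le K'$ and $N\le K'$ in place of $HU=K$ and $NU=K$. Now apply M\"obius inversion on $[U,K]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conseq}}

The first statement follows from Theorem~\ref{thm:groups} and the rationality of $\zeta_{G,p}$, as explained in the introduction.

a) A non-trivial pro-$p$ group has non-trivial abelianization. So $\lambda(G)\equiv w(1)\equiv1\bmod p$, and in particular $\lambda(G)\neq0$.

b) It suffices to show that the trivial subgroup is the only rigid one. In a poly-$\Z_p$ group, every non-trivial subgroup maps onto $\Z_p$. In the second case, the Lie algebra of a rigid subgroup $N$ is a proper ideal, so $N$ is finite. Its finitely many conjugates generate a finite normal subgroup, by Dicman's lemma. Hence $N=1$.

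c) Suppose that $N$ is rigid with $\delta(N)<\infty$, and let $T$ be the normal core of $\Nor_G(N)$. Then $T/(T\cap N)$ is infinite and analytic. So is the quotient of $G$ by the intersection of the finitely many conjugates of $T\cap N$. This contradicts the hypothesis. So $\delta(N)=\infty$ for all rigid $N$, and only $N=1$ has non-zero weight.

d) If $G$ is analytic, then $\lambda(G)$ is the residue of a function in $\Q(t)$. If not, then c) applies, and we must show that $\theta=\prod_{j\geq1}(1-p^j)\in\Z_p$ is irrational. By Euler's pentagonal number theorem, $\theta=\sum_{j\in\Z}(-1)^jp^{j(3j-1)/2}$. The partial sum $\theta_J$ over $|j|\le J$ is an integer of absolute value at most $2p^{e_J}$, where $e_J=J(3J+1)/2$. The difference $\theta-\theta_J$ has valuation exactly $e_J+2J+1$. If $\theta=a/b$ with $a,b\in\Z$, then $a-b\theta_J$ is a non-zero multiple of $p^{e_J+2J+1}$ of size $O(p^{e_J})$. This is impossible for large $J$.\qed

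\subsection{Examples}

We begin with the group version of Conjecture~\ref{conj}. It holds at every prime, including those at which the Malcev correspondence is not available, and with an explicit error term.

\begin{corollary}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group of Hirsch length $h\geq1$. For all primes $p$ and all $i\geq0$,
$$a_{p^i}(\Gamma)\equiv\binom{\infty}{h-1}_p\bmod p^{i+1}.$$
\end{corollary}

\begin{proof}
The subgroups of $p$-power index in $\Gamma$ correspond to the open subgroups of its pro-$p$ completion, which is poly-$\Z_p$ of dimension $h$. Combine Theorem~\ref{thm:conseq}\,b) with \eqref{eq:GRV}.
\end{proof}

\begin{example}
Let $D=\Z_2\rtimes C_2$ be the infinite dihedral pro-$2$ group, and let $G=D\times\Z_2$. The rigid subgroups of $G$ are the trivial group, of weight $\binom\infty1_2=-1$, and the open dihedral subgroups of $D$, of weight $4$. There are $2^j$ of the latter of index $2^j$ in $D$. So the limit is $-1+4\sum_{j\geq0}2^j=-5$.

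This can be checked directly. By \cite[\S5]{GRV}, we have $a_{2^i}(G)=\sum_{j\le i}2^jc_j$, where $c_j$ is the number of conjugacy classes of subgroups of index $2^j$ in $D$. As $c_j=3$ for $j\geq1$, this equals $3\cdot2^{i+1}-5$.
\end{example}

\begin{example}
Let $G=\mathrm{SL}_d(\Z_p)$, with $d\geq2$ and $p$ odd. A rigid subgroup is finite and is centralized by an open subgroup. So the rigid subgroups are the subgroups of the centre, which is cyclic of order $\gcd(d,p-1)$. Let $m_0$ be the prime-to-$p$ part of $|\mathrm{SL}_d(\F_p)|$. Then $a_{mp^i}(G)\pto\binom{\infty}{d^2-2}_p$ if $m=m_0/z$ for a divisor $z$ of $\gcd(d,p-1)$, and $a_{mp^i}(G)\pto0$ for all other $m$.
\end{example}

\begin{example}
Let $E$ be a number field and $S$ a finite set of places. By Hermite's theorem, the Galois group of the maximal extension of $E$ unramified outside $S$ is small. So the number of extensions of $E$ in $\overline{\Q}$ that have degree $mp^i$ and are unramified outside $S$ converges $p$-adically.
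\end{example}

\section{Lie algebras}\label{sec:lie}

\subsection{Inner automorphisms}

The Baker--Campbell--Hausdorff product turns $p^2L$ into a uniform pro-$p$ group $\G$; see \cite[Chapters 4 and 9]{DDMS}. In this group the $j$-th power of $x$ is $jx$. The cosets of the subgroups $p^jL$ are the same for both group structures, and hence so are the Haar measures. The group $\G$ acts on $L$ by the automorphisms $\exp(\ad x)$, and it preserves every ideal. We refer to the images of a submodule $H\le L$ under $\G$ as its \emph{conjugates}, and we put $I(H)=\{x\in L:[x,H]\subseteq H\}$.

\begin{lemma}\label{lem:inner}
There is an integer $e\geq 0$, depending only on $p$ and $n$, such that the following hold for every submodule $H\le L$.
\begin{itemize}
\item[a)] If $H$ has fewer than $p^j$ conjugates, then $p^{e+j+2}L\subseteq I(H)$.
\item[b)] If $I(H)$ has finite index in $L$, then $H$ has at least $|L:I(H)|\big/|L:p^{e+2}L|$ conjugates.
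\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $x\in\G$ stabilizes $H$, and put $y=\exp(\ad x)-1\in p\End(L)$. Then $\O[y]$ preserves $H$. By the Cayley--Hamilton theorem $y^n\in p\,\O[y]$, so $y^j\in p^{\lfloor j/n\rfloor}\O[y]$ for all $j$. Put $e=\max_{j\geq1}(v_p(j)-\lfloor j/n\rfloor,0)$. Then $p^e\ad x=p^e\log(1+y)$ lies in $\O[y]$. We have shown that
\begin{equation}\label{eq:stab}
p^ex\in I(H)\quad\text{for all $x$ in the stabilizer of } H .
\end{equation}
In case a), the $p^j$-th power of every element of $\G$ stabilizes $H$, and the claim follows. For b), normalize the measure so that $L$ has volume $1$. By \eqref{eq:stab}, the stabilizer has volume at most $|L:p^eL|/|L:I(H)|$, while $\G$ has volume $1/|L:p^2L|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lie}}

Fix $k\geq2$; congruences and the symbol $\evt$ again refer to the modulus $p^k$. Let $\Sub$ now be the compact space of all subalgebras of $L$, with cells
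$$B_r(N)=\{H\in\Sub:H+\pi^rL=N+\pi^rL\}.$$
Put $\ell(H)=\log_q|L:H|$, and define $Z_B$ by summing over the members of $B$ of finite index. Lemma~\ref{lem:patch} holds in this setting, with $\G$ in the role of $G$ and with the same proof.

Let $Y$ be the set of subalgebras $N$ that have fewer than $p^k$ conjugates and satisfy $\pi^{k-1}N\subseteq[N,N]$. Let $Y_r$ be the set of subalgebras whose image in $L/\pi^rL$ satisfies these two conditions. The $Y_r$ decrease, and their intersection is $Y$. By Lemma~\ref{lem:inner}\,a), each $N\in Y$ spans an ideal of $\g$, and this ideal is perfect. So $N$ is either rigid or of finite index, and in the latter case we put $w(N)=0$.

\begin{lemma}\label{lem:negl-lie}
Every cell $B$ of level $r$ outside $Y_r$ is negligible.
\end{lemma}

\begin{proof}
Write $U=\pi^rL$ and $B=\{H:H+U=K\}$. The claim is clear if $K$ has at least $p^k$ conjugates. Otherwise there is a surjective $\O$-linear map $\chi\colon K\to\O/\pi^k\O$ whose kernel $J$ contains $[K,K]+U$. For a subalgebra $H_0$ of finite index in $J$, let $f(H_0)$ be the number of $H\in B$ with $H\cap J=H_0$. These $H$ satisfy $|K:H|=|J:H_0|$.

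The function $f$ is invariant under the open subgroup $\G'$ of $\G$ that stabilizes $K$ and $J$. So we may ignore those $H_0$ whose $\G'$-orbit has length at least $p^k$. The remaining ones have boundedly many conjugates under $\G$. By Lemma~\ref{lem:inner}\,a) they satisfy $\pi^cL\subseteq I(H_0)$, with $c$ independent of $H_0$.

Suppose that $f(H_0)\neq0$. Then $H_0+U=J$. Let $H_0+\O h$, with $\chi(h)=1$, be one of the subalgebras counted by $f(H_0)$. All of them are then given, without repetition, by $H_0+\O(h+z)$, where $z$ runs over the elements of
$$Q=(I(H_0)\cap J)/H_0$$
that are annihilated by $\pi^k$. So $f(H_0)$ is a power of $q$, and it is at least $\min(q^k,|Q|)$. As $|Q|\geq|J:H_0|/|L:\pi^cL|$, the number $f(H_0)$ is divisible by $p^k$ once $|J:H_0|$ is large. Hence $Z_B\evt0$.
\end{proof}

\begin{proposition}\label{prop:local-lie}
Let $N\in Y$. For all large $r$, the cell $B=B_r(N)$ satisfies \eqref{eq:good}.
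\end{proposition}

\begin{proof}
If $N$ has finite index and $\pi^rL\subseteq\pi N$, then $B=\{N\}$ by Nakayama's lemma. So let $N$ be rigid. Put
$$\h=\K N,\qquad\delta=\delta(N),\qquad M=[N,N],\qquad F=N/M,$$
and let $\bar L$ be the image of $L$ in $\g/\h$. The stabilizer $T$ of $N$ in $\G$ has index less than $p^k$. By Lemma~\ref{lem:inner}\,a), there is a $c$ such that $\pi^cL\subseteq I(H)$ for all submodules $H$ with fewer than $p^{2k}$ conjugates.

Call a submodule $H$ of $L$ or of $\bar L$ \emph{stable} if $[\pi^cL,H]\subseteq H$. The members of $Y$ are stable. An unstable submodule lies in a $T$-orbit of length divisible by $p^k$; for submodules of $\bar L$ this is seen by taking preimages in $L$.

Take $r\geq c+k$ so large that $U=\pi^rL$ satisfies $U\cap\h\subseteq\pi M$. Then $[U,N]\subseteq\pi M$, and
$$(N+U)/M\cong F\oplus\bar U,\qquad\text{where }\bar U=\pi^r\bar L,$$
is a direct sum of ideals. Since $r\geq c+k$,
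\begin{equation}\label{eq:almostab}
[P,P]\subseteq\pi^kP\qquad\text{for every stable submodule } P\le\bar U .
\end{equation}

Let $H\in B$ be stable. Then $H$ is an ideal of $H+U=N+U$. We have
$$M\subseteq[N,H]+[N,U]\subseteq[N,H]+\pi M\qquad\text{and}\qquad[N,H]\subseteq M .$$
So $M=[N,H]\subseteq H$, by Nakayama's lemma.

Now let $N'\in Y\cap B$, and let $P$ be its image in $\bar U$. By \eqref{eq:almostab}, we have $\pi^{k-1}P\subseteq[P,P]\subseteq\pi^kP$. So $P=0$. As $N'$ contains $M$ and projects onto $F$, it follows that $N'=N$.

To compute $Z_B$ modulo $p^k$, we may restrict to the subalgebras that contain $M$. As in \eqref{eq:goursat},
$$Z_B\equiv t^{\ell(N+U)}\sum_{P}t^{\log_q|\bar U:P|}\,\varepsilon_P(t).$$
Here $P$ runs over all submodules of finite index in $\bar U$. If $P$ is a subalgebra, then $\varepsilon_P(t)=\sum_{F_0\le F}|\Epi(P,F/F_0)|\,t^{\log_q|F:F_0|}$, with epimorphisms of Lie algebras; otherwise $\varepsilon_P=0$. If $P$ is stable, then it is a subalgebra by \eqref{eq:almostab}, and every $\O$-linear map $P\to F/F_0$ vanishes on $[P,P]$. So $\varepsilon_P=\varepsilon_{F,\delta}$ for stable $P$. Altering the unstable terms, we get
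$$Z_B\equiv t^{\ell(N+U)}\,\varepsilon_{F,\delta}(t)\,\zeta_{\O^\delta}(t)=\frac{t^{\ell(N+U)}\,\varepsilon_{F,\delta}(t)}{(t;q)_\delta}.$$
By \eqref{eq:evt} and Lemma~\ref{lem:epi}, we conclude that $Z_B\evt w(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
By Lemmas~\ref{lem:patch} and~\ref{lem:negl-lie} and Proposition~\ref{prop:local-lie}, the weight has finite support on $Y$, and $\zeta_L\evt\sum_{N\in Y}w(N)$. A rigid subalgebra $N$ has finite index in the ideal $L\cap\K N$, so it has finitely many conjugates. If $N\notin Y$, then $p^k$ divides either their number or $|N^{\ab}|$. As $k$ was arbitrary, $w$ is summable along $\G$ and $a_{q^i}(L)\pto\sum_Nw(N)$.

For each pair $(\h,j)$, the subalgebras of index $q^j$ in $L\cap\h$ form a finite union of $\G$-orbits. Grouping the orbits in this way gives the stated formula. The assertions about poles follow as in the introduction. If $\g$ is soluble or simple, then $0$ is its only proper perfect ideal, and $w(0)=\binom\infty{n-1}_q$.
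\end{proof}

\begin{example}\label{ex:gl2}
We return to Example~\ref{ex:sl2}. Let $p$ be odd, $L=\mathfrak{gl}_2(\Z_p)$ and $S=\mathfrak{sl}_2(\Z_p)$. The proper perfect ideals of $\g$ are $0$ and $\Q_pS$. The bracket is an isomorphism $\bigwedge^2S\to S$. For a subalgebra $N$ of finite index in $S$, we therefore have $|S:[N,N]|=|S:N|^2$, that is, $|N^{\ab}|=|S:N|$. Theorem~\ref{thm:lie} gives
$$a_{p^i}(L)\ \pto\ \binom\infty3_p+\sum_{j\geq0}a_{p^j}(S)\,p^j=\binom\infty3_p+\frac{1-p^4}{(1-p)(1-p^2)(1-p^3)(1-p^4)}=2\binom\infty3_p .$$
This is consistent with Rossmann's computations \cite[\S9]{Ro18}. The topological zeta function of $\mathfrak{gl}_2$ recorded there is $(27s-14)/\bigl(6(6s-7)(s-1)^3s\bigr)$. Its residue at $s=0$ is $-1/3$, which is twice the abelian value $-1/6$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:strip}}

Choose a surjective $\O$-linear map $\chi\colon L\to\O$ that vanishes on $[L,L]$, and let $J$ be its kernel. Let $H_0$ be a subalgebra of index $q^b$ in $J$. Then $I(H_0)$ has finite index in $L$, and $\chi(I(H_0))=\pi^\alpha\O$ for some $\alpha=\alpha(H_0)\geq 0$.

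The subalgebras $H$ with $H\cap J=H_0$ and $\chi(H)=\pi^a\O$ are the modules $H_0+\O h$ with $h\in I(H_0)$ and $\chi(h)=\pi^a$, where $h$ is determined modulo $H_0$. They have index $q^{a+b}$. There are none for $a<\alpha$, and for each $a\geq\alpha$ their number is
$$|I(H_0)\cap J:H_0|=\frac{q^{\alpha+b}}{|L:I(H_0)|}.$$
Consequently,
$$a_{q^i}(L)-a_{q^{i-1}}(L)=\sum_{H_0\,:\ \alpha+b=i}\ \frac{q^i}{|L:I(H_0)|}.$$

The group $\G$ preserves $\chi$. It therefore permutes the subalgebras $H_0$, leaving $\alpha$, $b$ and $|L:I(H_0)|$ unchanged. Define $C$ by $q^C=|L:p^{e+2}L|$. Each orbit contributes a power of $p$ to the sum, and by Lemma~\ref{lem:inner}\,b) this power is at least $q^{i-C}$. This proves the congruence, and the statement about poles follows as in the introduction.\qed

\end{document}
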